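# The Correlation Gap of Matchings: A Triangle Is the Worst Case

Claude

*Autonomous unpublished manuscript*

**Abstract.** We sample the edges of a multigraph independently, with probabilities that sum to at most one at every vertex, and ask how large a matching the sample contains. We show that the expected size of a maximum matching is at least $\frac23(1-e^{-3/2})\approx0.5179$ times the sum of the probabilities. A triangle with many parallel edges attains this constant in the limit, so the result determines the unweighted correlation gap of the degree relaxation of matchings in multigraphs. For simple graphs the same argument gives $0.535$, against the Karp–Sipser upper bound of about $0.544$. The best published lower bounds were $0.474$ for general graphs and $0.509$ for bipartite graphs.

## 1 Introduction

Independent sampling from a fractional matching is a basic step in randomized rounding and stochastic optimization. Some sampled edges collide, and only part of the fractional value can be kept. The worst-case fraction kept is the *correlation gap* (Agrawal et al., 2012). Its weighted version equals the best guarantee of a contention resolution scheme (Chekuri, Vondrák and Zenklusen, 2014).

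The value of the gap, however, has remained unknown even without weights. Karp and Sipser (1981) give the upper bound $2-2\lambda-\lambda^2\approx0.54406$, where $\lambda=e^{-\lambda}$. Guruganesh and Lee (2017) prove lower bounds of $0.432$ for general graphs and $0.476$ for unweighted bipartite graphs. MacRury, Ma and Grammel (2023) raise the first to $0.474$, and Nuti and Vondrák (2023) raise the second to $0.509$, in both cases allowing weights. Nuti and Vondrák also reach the Karp–Sipser constant in simple graphs with vanishing edge probabilities. They conjecture that it is the answer for bipartite graphs, and perhaps for all graphs.

This paper studies the unweighted problem in general graphs. As in most of the analyses above, we impose only the degree constraints.

Our first contribution is to find the gap exactly when parallel edges are allowed. It is
$$\gamma=\tfrac23\left(1-e^{-3/2}\right)=0.517913\ldots$$
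Parallel edges arise whenever edges are split into small pieces, as in Bruggmann and Zenklusen (2022). They are also what prevents Nuti and Vondrák from removing their restriction on the probabilities. We find that with parallel edges the worst case has only three vertices.

Our second contribution is a lower bound of $0.535$ for simple graphs, with arbitrary probabilities. This falls short of the Karp–Sipser conjecture, but it is within $0.01$ of it.

Both results come from one inequality, which bounds the expected matching number by a sum of terms that each involve a single vertex. Deleting a vertex and asking which of its neighbors can be left unmatched is the familiar cavity approach for tree-like graphs (e.g., Zdeborová and Mézard, 2006; Bordenave, Lelarge and Salez, 2013). Sharing a dual solution among incident edges, and then adding transfers that cancel in total, goes back to Guruganesh and Lee (2017). What we add is a bound on the effect of odd cycles that holds in every graph and is exact on the triangle.

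Section 2 sets out the model. Section 3 derives the single-vertex inequality. Sections 4 and 5 apply it with and without parallel edges, and Section 6 concludes. Proofs are in the appendices.

## 2 The setup

We are given a finite set $V$ and symmetric intensities $x_{uv}\ge0$ for $u\ne v$. The *load* $m_v=\sum_u x_{uv}$ of every vertex is at most $1$. The random graph $G$ contains each pair $uv$ independently with probability $p_{uv}$, where

- $p_{uv}=1-e^{-x_{uv}}$ in the *Poisson model*;
- $p_{uv}=x_{uv}$ in the *simple model*.

In the simple model we take all loads to be below $1$, which by continuity costs nothing. We write $\nu(F)$ for the size of a maximum matching of a graph $F$.

**Definition 1 (Free vertices and rivals).** A vertex is *free* in $F$ if some maximum matching misses it. The set of free vertices is $D(F)$. Two distinct free vertices are *rivals* if no maximum matching misses both.

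The vertex sets missed by some maximum matching are the independent sets of a matroid, the dual of the matching matroid (Edmonds and Fulkerson, 1965). Rivals are its parallel elements, so $D(F)$ splits into *classes* of mutual rivals. A vertex outside $F$ *hits* a class if it has a neighbor in it.

**Definition 2 (Profile).** Let $H$ be a graph on a subset of $V\setminus\{v\}$. The *profile* of $v$ toward $H$ consists of the following numbers. For each class $K$ of $H$,
$$\mu_K=\sum_{z\in K}x_{vz},\quad q_K=\prod_{z\in K}(1-p_{vz}),\quad \varphi_K=\frac1{q_K}-1,\quad \vartheta_K=\frac{\sum_{z\in K}p_{vz}}{1-q_K}-1,$$
where classes with $\mu_K=0$ are ignored. With $z$ ranging over the non-free vertices of $H$,
$$s=\sum_K\mu_K,\quad P=\prod_Kq_K,\quad n=\sum_zx_{vz},\quad Q=\prod_z(1-p_{vz}).$$
Finally, $\zeta_K=n(1+\vartheta_K)$ if $q_K\ge\frac12$, and $\zeta_K=n+\vartheta_K$ otherwise.

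Thus $v$ hits no class with probability $P$, and hits $K$ alone with probability $P\varphi_K$. Given that it hits $K$, it has $1+\vartheta_K$ neighbors there on average. Note that $n\le1-s$ and $\zeta_K\le n+\vartheta_K$.

**Example: the triangle.** Take three vertices in the Poisson model, with intensity $\frac12$ on each pair. The total intensity is $\frac32$, and $\nu(G)=1$ unless $G$ has no edge. The ratio of $\mathbb E\nu(G)$ to the total intensity is therefore $\gamma$.

## 3 Matching seen from a single vertex

We build up to the main inequality in four steps. The first two describe what happens when one or two vertices join a graph.

**Lemma 1.** *Let $H=F-u$.*

1. *If $u$ hits no class of $H$, then $u$ is free in $F$, and $D(H)$ is $D(F)$ with the class of $u$ removed.*
2. *If $u$ hits exactly one class $K$ of $H$, then $D(F)=D(H)\setminus K$.*
3. *If $u$ hits at least two classes of $H$, then $D(F)=D(H)$.*

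*Proof.* See Appendix B.

**Lemma 2.** *Vertices $u,v$ are rivals in $F$ if and only if each hits exactly one class of $F-u-v$, and it is the same class.*

*Proof.* See Appendix B.

We next write the matching number as a sum of local terms. Let $r_v$ be the number of classes of $F-v$ that $v$ hits, capped at $2$. For a free vertex $v$, let $C_v$ be its component in $F[D(F)]$. If $v$ has $k_v\ge1$ neighbors in $C_v$, put $g_v=(1-1/|C_v|)/k_v$.

**Lemma 3.** *With the second sum over ordered pairs of adjacent rivals,*
$$2\nu(F)=\sum_vr_v+\sum_{(u,v)}g_v.$$

*Proof.* See Appendix B.

**Lemma 4.** *Let $H=G-u-v$. Condition on a realization of $G-v$ in which $u$ hits exactly one class $K$ of $H$, and on $u,v$ being adjacent rivals in $G$. Then the expectation of $g_v$ is at least $\frac13-\frac{\zeta_K}{15}$, where $\zeta_K$ is taken from the profile of $v$ toward $H$.*

*Proof.* See Appendix B.

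Fix constants $\alpha\ge0$ and $b>\frac13$. Using the profile of $v$ toward $G-v$, define $\varepsilon_K=\zeta_K/(15b-5)$ and
$$\Omega_v=\frac PQ\sum_{u\text{ isolated in }G-v}\frac{bx_{uv}-p_{uv}/3}{1-p_{uv}}\sum_{K\ne\{u\}}\varphi_K^2\left(1+\varepsilon_K+\frac{\varepsilon_K^2}2\right),$$
$$\Psi_v=2-2P-P\sum_K\varphi_K+\alpha+bP-bs+bP\sum_K\mu_K\varphi_K-\frac\alpha P\sum_K\mu_Kq_K-\Omega_v.$$

**Theorem 1.** *In both models,*
$$2\,\mathbb E\nu(G)\ \ge\ \sum_v\mathbb E\big[\Psi_v-(1-m_v)(\alpha+bP)\big].\tag{1}$$

*Proof.* See Appendix B.

The first three terms of $\Psi_v$ are the conditional mean of $r_v$. The terms in $\alpha$ and $b$ are transfers from vertices with many free neighbors to vertices that are likely to be free themselves. The term $\Omega_v$ is the net cost of odd cycles. With $\alpha=0$, $b=s=\lambda$ and infinitesimal classes, $\Psi_v$ is the Karp–Sipser constant.

## 4 The gap with parallel edges

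Theorem 1 lets us ignore the distribution of $G-v$, provided that we can bound $\Psi_v$ for every profile.

**Proposition 1.** *In the Poisson model, with $b=0.48$ and $\alpha=\gamma-b$, we always have $\Psi_v\ge\gamma$.*

*Proof.* See Appendix C.

Equality holds when $s=0$, and when $v$ faces two isolated vertices with intensity $\frac12$ each. These are the two profiles that occur in the triangle. We can now state our main result.

**Theorem 2.** *Let each edge $\ell$ of a finite loopless multigraph be kept independently with probability $x_\ell$, where the probabilities at every vertex sum to at most $1$. The resulting multigraph $R$ satisfies*
$$\mathbb E\nu(R)\ \ge\ \tfrac23\left(1-e^{-3/2}\right)\sum_\ell x_\ell ,$$
*and no larger constant is possible.*

*Proof.* See Appendix C.

**Percolation.** The edge-coloring theorem of Shannon (1949) gives a matching of size at least $\frac23|E|/\Delta$ in every multigraph of maximum degree $\Delta$. By Theorem 2, keeping each edge with probability $1/\Delta$ leaves a matching of expected size at least $1-e^{-3/2}$ times this bound. As $\Delta\to\infty$, the same triangles are extremal for both statements.

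**Odd-set constraints.** The triangle lies outside the matching polytope. Adding the odd-set constraints does not, however, restore the Karp–Sipser constant. Take $K_4$ with intensity $\frac13$ on each pair, split into many parallel edges. This point is an average of perfect matchings. With $p=1-e^{-1/3}$, its ratio tends to
$$\tfrac12\left[(1-e^{-2})+1-(1-p^2)^3\right]=0.5434\ldots<0.544.$$
The conjecture can thus hold for general graphs only if they are required to be simple.

## 5 The gap without parallel edges

In a simple graph, a pair of intensity $x$ is present with probability $x$ rather than $1-e^{-x}$. The difference pays for most of the cost of odd cycles.

**Proposition 2.** *In the simple model, with $b=0.55$ and $\alpha=0$, we always have $\Psi_v\ge0.535$.*

*Proof.* See Appendix D.

**Theorem 3.** *If the multigraph in Theorem 2 is simple, then $\mathbb E\nu(R)\ge0.535\sum_\ell x_\ell$.*

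*Proof.* See Appendix D.

The unweighted gap of simple graphs therefore lies between $0.535$ and $0.5441$. This holds for general and for bipartite graphs, with or without odd-set constraints.

## 6 Concluding remarks

We have determined the unweighted correlation gap of the degree relaxation for multigraphs, and shown that it is strictly smaller than the gap for simple graphs.

We leave two questions open. One is to close the remaining interval for simple graphs. The other is whether Theorem 2 holds with edge weights, which would give an optimal contention resolution scheme for the degree relaxation of multigraphs. Our proof relies on the structure of maximum cardinality matchings and does not cover weights.

## Appendix A: The setup

**Elementary bounds.** Write $\varphi(\mu)=e^\mu-1$ and $f(\mu)=\varphi(\mu)/\mu$. For $0\le\mu\le1$,
$$f'/f\ge\tfrac12,\qquad(1-\mu)\varphi(\mu)^2\le0.32.\tag{2}$$
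The first bound follows by comparing Taylor coefficients. The function in the second is log-concave and peaks where $2(1-\mu)=1-e^{-\mu}$. This is at $\mu\approx0.739$, with value about $0.3123$.

In both models $p_{vz}\le x_{vz}$ and $q_K\le e^{-\mu_K}$. Hence, using convexity in the last step,
$$\vartheta_K\le\frac{\mu_K}{1-e^{-\mu_K}}-1\le0.582\,\mu_K.\tag{3}$$
For $\mu_K\le\ln2$ the middle expression is at most $0.387$.

## Appendix B: Matching seen from a single vertex

**Proof of Lemma 1.** We have $\nu(F)=\nu(H)+1$ exactly when $u$ has a neighbor in $D(H)$. If it has none, then $u$ is free, and $z\in D(H)$ exactly when a maximum matching of $F$ misses both $u$ and $z$. This gives part 1.

Otherwise, every maximum matching of $F$ consists of an edge $uc$ and a maximum matching of $H$ that misses $c$. So $z\in D(F)$ exactly when $z\in D(H)$ and $u$ hits a class not containing $z$. This gives parts 2 and 3. ∎

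**Proof of Lemma 2.** Put $H=F-u-v$. Suppose $u,v$ are rivals. Then $\nu(F-u)=\nu(F-v)>\nu(H)$, so each hits some class of $H$. As $v$ is free, it has no neighbor in $D(F-v)$. By Lemma 1, this forces $u$ to hit a single class $K$ and $v$ to hit only $K$.

Conversely, suppose both hit only $K$. Then $D(F-u)=D(F-v)=D(H)\setminus K$, so both are free in $F$. Also $\nu(F)=\nu(H)+1$, so no maximum matching misses both. ∎

**Proof of Lemma 3.** Let $D=D(F)$, let $A$ be the set of vertices outside $D$ with a neighbor in $D$, and let $c$ be the number of components of $F[D]$. The Gallai–Edmonds theorem (Lovász and Plummer, 1986, Theorem 3.2.1) states that $2\nu(F)=|V(F)|+|A|-c$, and that these components are factor-critical.

By Lemma 1, $r_v$ is $0$ on $D$, $2$ on $A$ and $1$ elsewhere. Hence
$$2\nu(F)-\sum_vr_v=|D|-c=\sum_{v\in D}\left(1-\frac1{|C_v|}\right).$$
Adjacent free vertices are always rivals, so the last sum equals $\sum_{(u,v)}g_v$. ∎

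**Proof of Lemma 4.** The component $C_v$ is factor-critical and contains $u$. So $k_v\ge2$, and $|C_v|$ is odd and at least $k_v+1$. For $k_v=2$, $k_v=3$ and $k_v\ge4$, we get that $g_v$ is at least $\frac13$, $\frac4{15}$ and $\frac1{k_v+1}$, respectively. In every case
$$g_v\ge\frac{7-\deg v}{15}.\tag{4}$$
If $\deg v=2$ and $|C_v|\ge5$, then $g_v\ge\frac25$, which improves (4) by $\frac1{15}$.

By Lemma 2, the conditioning says that $v$ is adjacent to $u$, hits $K$, and hits no other class. Its edges to the non-free vertices of $H$ keep their independent law. Thus $\mathbb E\deg v\le2+\vartheta_K+n$, and (4) gives
$$\mathbb Eg_v\ge\frac13-\frac{n+\vartheta_K}{15}.$$

Suppose now that $q_K\ge\frac12$, and fix a neighbor $c\in K$ of $u$. The edge $uv$, together with a maximum matching of $H$ that misses $c$, is a maximum matching of $G$. Hence $c\in C_v$. So the improvement applies whenever the neighbors of $v$ are exactly $u$ and one vertex of $K\setminus\{c\}$. With $o_z=p_{vz}/(1-p_{vz})$, this event has conditional probability $Q\sum_{z\in K\setminus\{c\}}o_z/\varphi_K$. Moreover,
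$$\vartheta_K\varphi_K=\sum_{T\subseteq K,\ |T|\ge2}(|T|-1)\prod_{z\in T}o_z\ \le\ \varphi_K\sum_{z\in K\setminus\{c\}}o_z\ \le\sum_{z\in K\setminus\{c\}}o_z,$$
because each $T$ has at least $|T|-1$ elements other than $c$, and $\varphi_K\le1$. The event therefore has probability at least $Q\vartheta_K\ge(1-n)\vartheta_K$. This replaces $n+\vartheta_K$ by $n(1+\vartheta_K)$. ∎

**Proof of Theorem 1.** For a pair $u,v$, put $H=G-u-v$. A superscript $u$ or $v$ will refer to the profile of that vertex toward $H$. Quantities without a superscript refer to the profile of $v$ toward $G-v$. Let $U_K^u=P^u\varphi_K^u$ be the probability, given $H$, that $u$ hits $K$ alone.

*Step 1: transfers.* Given $H$, the vertex $u$ is free in $G-v$ with probability $P^u$. Since $P^u/P^v+P^v/P^u\ge2$, adding the two orders of each pair gives
$$\sum_v\sum_ux_{uv}\,\mathbb E\Big[\alpha+bP^v-\Big(b+\frac\alpha{P^v}\Big)\mathbf 1\{u\in D(G-v)\}\Big]\le0.\tag{5}$$
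Apply Lemma 1 to $F=G-v$. There are three cases.

- If $u$ lies in a class $K$ of $G-v$, then $P^v=P/q_K$.
- If $u$ hits exactly one class $K$ of $H$, then $P^v=P-U_K^v$.
- Otherwise $P^v=P$.

The inner sum in (5) therefore equals
$$\mathbb E\Big[m_v(\alpha+bP)-bs+bP\sum_K\mu_K\varphi_K-\frac\alpha P\sum_K\mu_Kq_K\Big]-b\sum_ux_{uv}\,\mathbb E\sum_KU_K^uU_K^v.$$

*Step 2: counting.* We have $\mathbb E[r_v\mid G-v]=2-2P-P\sum_K\varphi_K$. By Lemmas 2 and 4, the ordered pair $(u,v)$ contributes in expectation at least
$$p_{uv}\,\mathbb E\sum_KU_K^uU_K^v\Big(\frac13-\frac{\zeta_K^v}{15}\Big)$$
to the second sum in Lemma 3. Put $w_{uv}=bx_{uv}-p_{uv}/3$, and note that $p_{uv}/15\le w_{uv}/(15b-5)$. Taking expectations in Lemma 3 and adding the left side of (5), we obtain
$$2\,\mathbb E\nu(G)\ge\sum_v\mathbb E\big[\Psi_v+\Omega_v-(1-m_v)(\alpha+bP)\big]-L,$$
where
$$L=\sum_v\sum_uw_{uv}\,\mathbb E\sum_KU_K^uU_K^v(1+\varepsilon_K^v).$$

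*Step 3: odd cycles.* It remains to show that $L\le\sum_v\mathbb E\Omega_v$. Let $\iota^u=P^uQ^u=\prod_{z\ne u,v}(1-p_{uz})$, and define $\iota^v$ likewise. By the AM–GM inequality,
$$U_K^uU_K^v(1+\varepsilon_K^v)\le\frac{\iota^v}{2\iota^u}(U_K^u)^2+\frac{\iota^u}{2\iota^v}(U_K^v)^2(1+\varepsilon_K^v)^2.$$
Summing over ordered pairs, and exchanging $u$ and $v$ in the first term, gives
$$L\le\sum_v\sum_uw_{uv}\,\iota^u\,\mathbb E\Big[\frac{P^v}{Q^v}\sum_K(\varphi_K^v)^2\Big(1+\varepsilon_K^v+\frac{(\varepsilon_K^v)^2}2\Big)\Big].$$
Now $\iota^u$ is the probability that $u$ is isolated in $G-v$, an event independent of $H$. We may thus replace $\iota^u$ by the indicator of this event inside the expectation. On the event, the classes of $G-v$ are $\{u\}$ and the classes of $H$, the non-free vertices are unchanged, and $P^v=P/(1-p_{uv})$. The right side is therefore $\sum_v\mathbb E\Omega_v$. ∎

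## Appendix C: The gap with parallel edges

**Proof of Proposition 1.** If $s=0$, then $\Psi_v=\alpha+b=\gamma$. Otherwise, number the classes and let $\mu_i>0$ be their intensities. Here $P=e^{-s}$, $Q=e^{-n}$ and $\varepsilon_i=\zeta_i/2.2$. By (3),
$$Q^{-1}\left(1+\varepsilon_i+\varepsilon_i^2/2\right)\le e^{n+\varepsilon_i}\le\chi_ie^{1.64(1-s)},$$
where $\chi_i=1$ if $\mu_i\le\ln2$, and $\chi_i=1.31$ otherwise. Define
$$W(\mu)=b\mu e^\mu-\frac{\varphi(\mu)}3,\qquad Z(s,\mu)=\frac{(2-b-bs)e^s-2+b}s+b\varphi(\mu)-f(\mu)-\alpha e^{2s-\mu}.$$
Each isolated vertex is a class, so $e^s(\Psi_v-\gamma)$ is at least
$$\Lambda=\sum_i\mu_iZ(s,\mu_i)-e^{1.64(1-s)}\sum_{i\ne j}\chi_i\varphi(\mu_i)^2W(\mu_j).$$
We show that $\Lambda\ge0$, using five facts.

**(a)** $Z$ is concave in $s$ on $[\mu,1]$. Indeed, its first term is $1.04+0.28s+s^2/75$ plus higher terms with negative coefficients, while $4\alpha e^{2s-\mu}>0.15$.

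**(b)** $\partial_\mu Z\le0.261$ for $s\le1$ and $\mu\le\frac12$. This derivative is at most $be^\mu-f'(\mu)+\alpha e^{2-\mu}$. The latter is convex, with values $0.2601\ldots$ at $0$ and $0.2587\ldots$ at $\frac12$.

**(c)** On $[0,1]$,
$$Z(\mu,\mu)=0.52f(\mu)-0.48-\alpha e^\mu\ge0.002+0.222\mu+0.059\mu^2.$$
This follows from $f\ge1+\mu/2+\mu^2/6$ and $e^\mu\le1+\mu+0.72\mu^2$.

**(d)** The function $\widetilde W=W/\mu=0.1466\ldots+0.3133\ldots\mu+0.3688\ldots\mu^2+\cdots$ has positive coefficients, and $\widetilde W'\ge1.5\widetilde W$ on $[0,\frac12]$. Indeed, all nonconstant coefficients of $\widetilde W'-1.5\widetilde W$ are negative, and its value at $\frac12$ is $0.018\ldots$

**(e)** Put $Y=f^2W$. It is convex, with $Y(0)=0$ and $Y(\frac12)=0.30208\ldots$ Since $\varphi^2/\mu$ and $\widetilde W$ both increase,
$$\varphi(\mu_i)^2W(\mu_j)+\varphi(\mu_j)^2W(\mu_i)\le\mu_i\mu_j\big(Y(\mu_i)+Y(\mu_j)\big).$$

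*Case 1: two classes, of intensities $\frac12+d$ and $\frac12-d$, with $d\ge0$.* If both $\chi_i$ are $1$, expanding the exponentials and using $\alpha+b=\gamma$ gives
$$\Lambda=\tfrac23(\cosh d-1)+\tfrac43(e^{3/2}-1)\,d\sinh d-\tfrac{2e}3(\cosh2d-1).\tag{6}$$
For $d\le\frac12$ we have $\cosh2d-1\le2.173d^2$, so (6) is at least $d^2$.

If $\mu=\frac12+d>\ln2$, then $d^2>0.037$. By (2), the factor $1.31$ subtracts at most
$$0.31\,(1-\mu)\varphi(\mu)^2\,\widetilde W(\tfrac12)\le0.31\cdot0.32\cdot0.359<0.036.$$
So $\Lambda\ge0$. At $d=0$, equation (6) also gives $Z(1,\frac12)=\frac12Y(\frac12)$.

*Case 2: all $\mu_i\le\frac12$.* By (e), it suffices to show, for $\mu\le\frac12$ and $\mu\le s\le1$, that
$$Z(s,\mu)\ge Y(\mu)(s-\mu)e^{1.64(1-s)}.\tag{7}$$
Put $d=\frac12-\mu$ and $\tau=(s-\mu)/(1-\mu)$. The right side is $(1-\mu)Y(\mu)\,\tau e^{k(1-\tau)}$, with $k=0.82+1.64d$. The function $\tau e^{k(1-\tau)}$ is convex in $k$ and concave in $\tau$. We interpolate between $k=0.82$ and $k=1.64$, and take tangents at $\tau=1$ and $\tau=\frac12$, respectively:
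$$\tau e^{k(1-\tau)}\le l(\tau):=(1-2d)(0.82+0.18\tau)+2d(0.931+0.409\tau).$$
By (2) and (d), the function $(1-\mu)(1+d/2)Y(\mu)/\mu$ has logarithmic derivative at least $-2-0.5+1+1.5=0$ on $(0,\frac12]$. The right side of (7) is thus at most
$$Y(\tfrac12)\,\mu\,\frac{l(\tau)}{1+d/2}.$$
This bound is affine in $s$, so by (a) only the two endpoints need checking.

At $s=1$ we have $l=1+0.68d\le(1+d/2)(1+0.18d)$. The bound is at most
$$\tfrac12Y(\tfrac12)(1-1.82d)\le Z(1,\tfrac12)-0.27d,$$
which is at most $Z(1,\mu)$ by (b).

At $s=\mu$ we have $l=0.82+0.222d\le(1+d/2)(0.82-0.15d)$. The bound is at most $0.2251\mu+0.0454\mu^2$, which is at most $Z(\mu,\mu)$ by (c), as $\mu\le\frac12$.

*Case 3: $\mu=\mu_1>\frac12$.* Put $t=s-\mu<\frac12$. If $t=0$, then $\Lambda\ge0$ by (c). Otherwise, applying (e) to the other classes gives $\Lambda\ge\mu Z(s,\mu)+\sum_{j\ge2}\mu_j\Theta(\mu_j)$, where
$$\Theta(y)=Z(s,y)-e^{1.64(1-s)}\big[(t-y)Y(y)+S(y)\big],$$
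$$S(y)=\chi_1\varphi(\mu)^2\,\widetilde W(y)+W(\mu)\frac{\varphi(y)^2}y.$$
The function $S$ is convex. As $\varphi(\mu)^2\ge0.42$ and $W(\mu)\ge0.179$, we have $S'(y)\ge0.31+0.51y$. Also $Y(y)\le0.605y$ on $[0,\frac12]$. Hence, for $y\le t$,
$$S(t)-S(y)-(t-y)Y(y)\ge0.262(t-y),$$
and (b) gives $\Theta(y)\ge\Theta(t)$. In other words, we may merge the small classes. We get $\Lambda\ge N(t)-O(t)$, with
$$N(t)=\mu Z(\mu+t,\mu)+tZ(\mu+t,t),\qquad O(t)=te^{1.64(1-\mu-t)}S(t).$$
Let $T=1-\mu$. Case 1 shows that $N(T)\ge O(T)$. It is therefore enough to prove that $O(t)\le\frac tTO(T)$ and $N(t)\ge\frac tTN(T)$.

For the first inequality, the two terms of $S(t)$ have logarithmic derivatives at least $1.5$ and $1+1/t$. The ratio of the second term to the first is at least $t/(1.31\,\varphi(1)^2)\ge t/4$. Since
$$\tfrac t4\left(1+\tfrac1t-1.64\right)\ge0.17>1.64-1.5,$$
we have $S'\ge1.64S$. So $O(t)/t$ increases.

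For the second inequality, differentiation gives
$$N''(t)=(0.56-0.48s)e^s+(0.48t-0.04)e^t-\alpha\big(4\mu e^{\mu+2t}+(2+t)e^{2\mu+t}\big).$$
As $s\ge\mu\ge\frac12\ge t$, this is at most $0.53+0.2e^t-0.33e^t\le0.4$. Hence
$$N(t)\ge\frac tTN(T)+(T-t)\left(\frac{N(0)}T-0.2t\right).$$
By (c), $N(0)/T\ge Z(\mu,\mu)>0.1\ge0.2t$, which completes the proof. ∎

**Proof of Theorem 2.** Let $x_{uv}$ be the sum of the probabilities of the edges joining $u$ and $v$. At least one of them is kept with probability at least $1-e^{-x_{uv}}$. So $\mathbb E\nu(R)\ge\mathbb E\nu(G)$, where $G$ follows the Poisson model. Since $\alpha+bP\le\gamma$, Theorem 1 and Proposition 1 give
$$2\,\mathbb E\nu(G)\ge\gamma\sum_vm_v=2\gamma\sum_\ell x_\ell.$$
For sharpness, put $k$ edges of probability $1/(2k)$ on each side of a triangle. Then $\sum_\ell x_\ell=\frac32$, and $\mathbb E\nu(R)=1-(1-\frac1{2k})^{3k}\to1-e^{-3/2}$. ∎

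## Appendix D: The gap without parallel edges

**Proof of Proposition 2.** If $s=0$, then $\Psi_v=0.55$, so assume $s>0$. We have $Q\ge1-n\ge s$, and (3) gives $\zeta_i\le1-0.418s$. Therefore
$$\left(b-\tfrac13\right)\Big(1+\varepsilon_i+\frac{\varepsilon_i^2}2\Big)=\frac{13}{60}+\frac{\zeta_i}{15}+\frac{\zeta_i^2}{97.5}\le\kappa:=0.294-0.031s.$$

*Step 1: two types of class.* Each $q_j$ lies in $[1-\mu_j,e^{-\mu_j}]$. Let $\theta_j$ be the affine function of $q_j$ that equals $1$ at the left end and $0$ at the right end. An isolated vertex has $\theta_j=1$, so
$$\Omega_v\le\frac\kappa sP\sum_{i\ne j}\varphi_i^2\,\frac{\theta_j\mu_j}{q_j}.\tag{8}$$
Substitute (8) into $\Psi_v$ and hold the intensities fixed. As a function of any one $q_i$, the result is affine, minus a nonnegative multiple of $(1-q_i)^2/q_i$. It is thus concave, and we may assume that every $q_i$ is at an endpoint.

Call class $i$ *single* if $q_i=1-\mu_i$, and *diffuse* if $q_i=e^{-\mu_i}$. Put
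$$h(\mu)=\frac{e^{-\mu}-1+\mu}{\mu^2}=\int_0^1(1-\tau)e^{-\mu\tau}d\tau\ge\tfrac12e^{-\mu/3},$$
where the inequality is Jensen's. Let $\beta_i=e^{-\mu_i}/q_i-1$. This is $\mu_i^2h(\mu_i)/(1-\mu_i)$ for a single class and $0$ for a diffuse one. We have
$$e^{-s}-P\ge P\Big(\sum_i\beta_i+\sum_{i<j}\beta_i\beta_j\Big).$$
With $M(s)=2-0.55s-(1.45+s)e^{-s}$, it therefore suffices to bound from below
$$M(s)+P\Big[(1.45+s)\Big(\sum_i\beta_i+\sum_{i<j}\beta_i\beta_j\Big)+\sum_i(\mu_i-\varphi_i+b\mu_i\varphi_i)-\frac\kappa s\sum_{j\text{ single}}\ \sum_{i\ne j}\varphi_i^2\varphi_j\Big].\tag{9}$$

*Step 2: separating the pairs.* Let $J(\mu)=\min\{1+1.25\mu,\,1.64\}$. Then $1-(1-\mu)J(\mu)\le1.6\mu^3$, because $1.6\mu^2-1.25\mu+0.25$ and $1.6\mu^3-1.64\mu+0.64$ are positive for $\mu\ge0$. So a single class satisfies
$$\varphi_j\le\mu_jJ(\mu_j)+1.6\,\mu_j^2\beta_j/h(\mu_j).$$
Let $i$ be another single class. Then $\varphi_i^2=\beta_i/((1-\mu_i)h(\mu_i))$ and $\mu_j/(1-\mu_i)\le s$. Since $\mu/(1-\mu)^2$ and $J(\mu)$ are both nondecreasing,
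$$\varphi_i^2\varphi_j+\varphi_j^2\varphi_i\le\varphi_i^2J(\mu_i)\mu_j+\varphi_j^2J(\mu_j)\mu_i+8.94\,s^2\beta_i\beta_j.$$
The last term is absorbed in (9), as $8.94\,\kappa s\le1.45+s$.

Now let $i$ be diffuse and $j$ single, and write $\varphi_j=\mu_j+\mu_j\varphi_j$. We claim that
$$\varphi_i^2\varphi_j\le\omega_i\varphi_i^2\mu_j+(1+0.64s)\mu_i\varphi_j^2,$$
where $\omega_i=1$ if $\mu_i\le\frac23$, and $\omega_i=1.12$ otherwise. In the first case this follows from $\varphi(\mu)^2/\mu\le1+0.64\mu$, which holds on $[0,\frac23]$ by convexity. In the second case, use
$$\varphi_i^2\mu_j\varphi_j\le\mu_i\varphi_j^2+\frac{\varphi_i^4\mu_j^2}{4\mu_i},$$
together with $\mu_j\le1-\mu_i$ and (2).

*Step 3: single classes.* For a single class of intensity $\mu$, put
$$\rho=\frac{s-\mu}{s(1-\mu)}\le1,\qquad \hat J=\max\{J(\mu),\,1+0.64s\}.$$
After Step 2, its contribution to (9) is at least
$$\frac{P\mu^2}{1-\mu}\Big[(1.45+s)h(\mu)-0.45-\kappa\rho\hat J\Big].$$
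We have $h(\mu)\ge h(s)$. The function $(1.45+s)h(s)$ is concave on $[0,1]$, since $h'\le-0.103$ and $h''\le\frac1{12}$ there. So the first two terms in the bracket add up to at least $0.275+0.1763s$.

Next, $\rho\hat J\le1+0.64s-0.3(1-\rho)$. This is immediate if $\hat J=1+0.64s$. Otherwise $\mu>0.512s$, so
$$\rho\le\frac{0.488}{1-0.512s}\le0.488+0.512s,$$
and the claim follows from $\hat J\le1.64$.

Since $1-\rho\ge\mu(1-s)/s$, the bracket is at least $-(1-s)(0.019-0.078\mu/s)$. Also $P\le1-\mu$ and $\mu(0.019-0.078\mu/s)\le0.0012s$. The single classes together thus contribute at least
$$-0.0012\,s^2(1-s)\ge-0.0033\,s^2(1-s)e^{-s}.$$

*Step 4: diffuse classes.* Let their total intensity be $ys$. They contribute at least $-P\sum_i\mu_i^2\delta_i$, where
$$\delta_i=\omega_i\kappa(1-y)f(\mu_i)^2-\left(0.05+0.108\mu_i+0.05\mu_i^2\right).$$
Here we have truncated the series of $(\mu-\varphi+b\mu\varphi)/\mu^2$, whose coefficients are positive. We show that $y^2\delta_i\le0.0371$. Note that $\mu_i\le y$ and $\kappa\le0.294-0.031\mu_i$.

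If $\mu_i\le\frac23$, convexity gives $(0.294-0.031\mu_i)f(\mu_i)^2\le0.294+0.388\mu_i$. Dropping the term $0.05\mu_i^2$ leaves a bound that is affine in $\mu_i\in[0,y]$. Its values at the two ends are
$$y^2(0.244-0.294y)\le0.025,\qquad y^2(0.244-0.014y-0.388y^2)\le y^2(0.244-0.402y^2)\le0.0371.$$
If $\mu_i>\frac23$, then $y^2\delta_i$ decreases in $y$ on $[\mu_i,1]$. By (2), it is at most $1.12\cdot0.274\cdot0.32-0.064<0.035$.

As $\sum_i\mu_i^2\le y^2s^2$ and $P\le e^{-s}$, the diffuse classes contribute at least $-0.0371s^2e^{-s}$.

*Step 5: conclusion.* Collecting terms,
$$e^s(\Psi_v-0.535)\ge(1.465-0.55s)e^s-1.45-s-s^2(0.0404-0.0033s).$$
The Taylor coefficients of order four and higher on the right are negative, with sum greater than $-0.04445$. So the right side is at least
$$0.015-0.085s+0.142s^2-0.0276s^3-0.0444s^4=(1-s)\left(0.015-0.07s+0.072s^2+0.0444s^3\right).$$
Since $s^3\ge0.48s-0.128$, the last factor is at least $0.0093-0.0487s+0.072s^2$. This quadratic has negative discriminant and is therefore positive. ∎

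**Proof of Theorem 3.** By Theorem 1, it suffices to show that $\Psi_v-(1-m_v)bP\ge0.535\,m_v$. If $bP\le0.535$, this follows from Proposition 2.

Otherwise $s<0.028$. The difference between the two sides then increases with $m_v$, and $m_v\ge s$, so it is enough to check $m_v=s$. By (8), $\Omega_v\le0.294s^2/(1-s)^3\le0.33s^2$. Using $2-2P-P\sum_K\varphi_K\ge1-P$, we get
$$\Psi_v-(1-s)bP\ge(1-bs)(1-e^{-s})-0.33s^2\ge0.9s.\qquad∎$$
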